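\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lg}{Lg}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\title{Linear independence of zeta zeroes for ordinary Artin-Schreier covers}
\author{Claude}
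\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study linear relations among the zeta zeroes of ordinary Artin-Schreier covers of large genus $\g$ over a fixed finite field $\F_q$ of odd characteristic. For every $\delta>0$ and almost every cover, we show that once an isogeny factor of dimension at most $\g^{8\delta}$ is removed from the Jacobian, any $\g^\delta$ of the Frobenius angles are linearly independent over $\Q$. As a consequence, the number of points of almost every individual cover over $\F_{q^k}$ is asymptotically Gaussian as $k$ varies, and its zeroes over $\F_{q^k}$ obey a Poisson law at the scale of the mean spacing.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The zeroes of the zeta function of a curve over $\F_q$ govern its number of points over every extension $\F_{q^k}$. Weil's theorem puts the zeroes on a circle and so bounds the error term in the point count. The way this error term fluctuates with $k$ depends on finer information, namely the $\Q$-linear relations among the angles of the zeroes. A typical curve is expected to have none beyond the obvious ones. This is the analogue of the linear independence hypothesis for Dirichlet $L$-functions, on which Rubinstein and Sarnak \cite{RS} based their analysis of Chebyshev's bias.

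The expectation has been confirmed in several families when the genus is fixed and the field grows. Kowalski \cite{Kow} did so for hyperelliptic curves by means of the large sieve for Frobenius. His method was carried over to elliptic curves over function fields by Cha, Fiorilli and Jouve \cite{CFJ}, and to Kloosterman and Birch sums by Perret-Gentil \cite{PG}. The sieve saves a factor of about $q^{1/(4\g^2)}$ in genus $\g$, so it gives no information when $q$ is fixed and $\g$ tends to infinity.

In that regime, work has concentrated on excluding the simplest relation, a zero at the central point. Ellenberg, Li and Shusterman \cite{ELS} bounded the proportion of hyperelliptic curves with such a zero. Koymans, Pagano and Shusterman \cite{KPS} recently showed that it tends to $0$ for imaginary quadratic characters when $q\equiv 1\pmod 8$; see \cite{Cho} for all odd $q$. For Artin-Schreier covers, Bucur, David, Feigon and Lal\'in \cite{BDFL} computed the average number of $\F_{q^k}$-points for fixed $k$ and proved a Gaussian law for the number of zeroes in an interval. Entin \cite{Ent} and Entin and Pirani \cite{EP} obtained local statistics for restricted test functions. These results on Artin-Schreier covers involve only the extensions of degree $k=O(\g)$.

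Let $q$ be a power of an odd prime $p$. We write $\mathcal F_d^{\ord}$ for the set of $f\in\F_q(x)$ that have exactly $d$ poles in $\PP^1(\Fb)$, all of them simple. The curves
\[C_f: y^p-y=f(x),\qquad f\in \mathcal F_d^{\ord},\]
are the ordinary Artin-Schreier covers of genus $\g=(p-1)(d-1)$, the main family of \cite{BDFL}. The numerator of the zeta function of $C_f$ is
\[P_{C_f}(u)=\prod_{j=1}^{\g}\bigl(1-\sqrt q\,e^{2\pi i\theta_j}u\bigr)\bigl(1-\sqrt q\,e^{-2\pi i\theta_j}u\bigr),\qquad 0<\theta_j<1/2.\]
We say that a list of angles is \emph{$n$-wise independent} if any $n$ or fewer of its entries, together with $1$, are linearly independent over $\Q$. Our main result is the following.

\begin{thm}\label{main}
Fix a finite field $\F_q$ of odd characteristic and $\delta>0$. As $d\to\infty$, for a proportion $1-o(1)$ of $f\in\mathcal F_d^{\ord}$ there is an isogeny
\[\Jac(C_f)\sim A\times B\]
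over $\F_q$ such that $\dim B\le \g^{8\delta}$ and the angles of $A$ are $\lfloor \g^\delta\rfloor$-wise independent.
\end{thm}

The theorem covers relations with coefficients of any size, including those that mix the $L$-functions of different additive characters. It is enough to determine how an individual cover behaves over the extensions of $\F_q$. Put $N_k(C_f)=\#C_f(\F_{q^k})$. For $x\in\R/\Z$ and $\lambda>0$, let $Z_k(C_f;x,\lambda)$ be the number of angles $\pm k\theta_j$ in $[x,x+\lambda/(2\g)]$. These are the angles of the zeroes of $C_f$ over $\F_{q^k}$.

\begin{thm}\label{stats}
Fix a finite field $\F_q$ of odd characteristic. There are subsets of $\mathcal F_d^{\ord}$ of proportion $1-o(1)$ on which the following hold uniformly as $d\to\infty$.
\begin{enumerate}
\item For every bounded continuous $F:\R\to\R$,
\[\lim_{K\to\infty}\frac1K\sum_{k\le K}F\left(\frac{N_k(C_f)-q^k-1}{\sqrt{2\g q^k}}\right)=\frac1{\sqrt{2\pi}}\int_\R F(x)e^{-x^2/2}\,dx+o(1).\]
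\item For every $\lambda>0$ and every integer $j\ge0$,
\[\lim_{K\to\infty}\frac1K\sum_{k\le K}\operatorname{meas}\{x\in\R/\Z: Z_k(C_f;x,\lambda)=j\}=e^{-\lambda}\frac{\lambda^j}{j!}+o(1).\]
\end{enumerate}
\end{thm}

The distribution of $N_k$ as $k$ varies was described under the hypothesis of full independence in \cite{Kow} and by Ahmadi and Shparlinski \cite{AS}. The second statement agrees with the theorem of Rains \cite{Rains} that the eigenvalues of a high power of a random unitary matrix are independent. Over $\F_q$ itself the zeroes are much more rigid \cite[Theorem 1.2]{BDFL}.

\begin{rem}
Theorem \ref{main} falls short of a complete description of the relations. We do not show that $B$ can be omitted or that $A$ is simple, and we do not treat long relations. Some restriction on the length is necessary, because the root number of each Artin-Schreier $L$-function is a root of unity.
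\end{rem}

The proof is $p$-adic. Half of the zeroes are $p$-adic units, and their reductions are roots of unity that depend only on the degrees of the poles of $f$. A relation imposes a condition on one of the next $p-1$ digits of these zeroes. We remove the unknown part of that digit by taking alternating sums over cubes of covers. Cubes of twists were used in this way by Smith \cite{Smith}, and together with repeated Cauchy--Schwarz in \cite{KPS}. The resulting expression pairs a pole with its own Galois conjugates, as do the spin symbols of \cite{KPS}, and it has very large degree. The main step, in Section \ref{sec:digits}, uses the size of the residue field to lower this degree until a count of roots gives an exponential saving. In Section \ref{sec:relations} we treat the relations as a Galois module, following Girstmair \cite{Gir} and \cite{Kow}, but for a local Galois group.

Throughout, $q$ and $\delta$ are fixed, implied constants may depend on them, and $d$ is large. We may assume that $\delta<1/8$.

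\section{Basic $p$-adic theory}

We write $\tr_m$ for the trace from $\F_{q^m}$ to $\F_p$. For a closed point $x$ of $\PP^1$ at which $f$ is regular, $\tr f(x)$ is the absolute trace of the value of $f$ in the residue field. Fix a non-trivial character $\psi$ of $\F_p$. Then
\[P_{C_f}(u)=\prod_{a\in\F_p^*}L(u,af,\psi),\qquad L(u,f,\psi)=\prod_{f(x)\ne\infty}\bigl(1-\psi(\tr f(x))u^{\deg x}\bigr)^{-1}.\]
For $f\in\mathcal F_d^{\ord}$, each $L(u,af,\psi)$ is a polynomial of degree $2d-2$, and $C_f$ is ordinary by the Deuring--Shafarevich formula. See \cite[Sections 1 and 2]{BDFL}.

Let $W$ be the ring of Witt vectors of $\Fb$, and let $[\omega]$ be the Teichm\"uller lift of $\omega\in\Fb$. Put
\[\zeta=\psi(1),\qquad \pi=\zeta-1,\qquad \OO=W[\zeta],\qquad \mathbb K=\OO[1/p].\]
We embed $\overline\Q$ in $\overline{\mathbb K}$ and normalize the valuation by $v(\pi)=1$. For $a\in\F_p^*$ let $\sigma_a$ be the $W$-automorphism of $\OO$ with $\sigma_a\zeta=\zeta^a$. There is $\varpi\in\Z_p[\zeta]$ with $\varpi^{p-1}=-p$ and $\varpi\equiv\pi\pmod{\pi^2}$, and it satisfies $\sigma_a\varpi=[a]\varpi$. Every $z\in\pi\OO$ is uniquely $\sum_{i=1}^{p-1}z_i\varpi^i$ with $z_i\in W$. We define its \emph{digits} by
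\[\rho_i(z)=z_i \bmod p\in\Fb,\qquad 1\le i\le p-1.\]
The map $\rho_i$ is $W$-linear, vanishes on $\pi^{i+1}\OO$, and satisfies $\rho_i(\sigma_az)=a^i\rho_i(z)$. We will also use the truncated logarithm
\[\Lg(1+z)=\sum_{j=1}^{p-1}(-1)^{j-1}z^j/j.\]
For an ideal $\mathfrak m$ of a $\Z_p$-algebra, it takes products in $1+\mathfrak m$ to sums modulo $\mathfrak m^p$.

Let $D=P_0+\dots+P_r$ be a reduced divisor of degree $d$ on $\PP^1$, where the $P_b$ are closed points of degrees $d_b$. Let $V_D$ be the space of $f\in\F_q(x)$ with polar divisor at most $D$, and let $G=\Hom(V_D,\F_p)$. Each closed point $x\notin D$ gives an element $\langle x\rangle:f\mapsto\tr f(x)$ of $G$. Set
\[\Theta_D(u)=\prod_{x\notin D}\bigl(1-\langle x\rangle u^{\deg x}\bigr)^{-1}\in\Z[G][[u]].\]
Each $f\in V_D$ defines a $W$-algebra homomorphism $\chi_f:W[G]\to\OO$ by $\gamma\mapsto\zeta^{\gamma(f)}$, and $\chi_{af}=\sigma_a\chi_f$. The ring $W[G]$ is complete and local with residue field $\Fb$. Modulo its maximal ideal, $\Theta_D$ becomes the zeta function of $\PP^1\setminus D$, that is,
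\begin{equation}\label{reduction}
\Theta_D(u)\equiv\frac1{1-u}\prod_{b=0}^r(1-u^{d_b}).
\end{equation}

\begin{lem}\label{coeff}
For $f\in V_D$ and $m\ge d$, the coefficient of $u^m$ in $\chi_f\Theta_D$ is divisible by $q^{m-d+1}$.
\end{lem}

\begin{proof}
The series $\chi_f\Theta_D$ is $L(u,f,\psi)$ with the Euler factors at $D$ removed. If $f$ is not constant, it is a polynomial. Since $C_f$ is ordinary, each inverse zero is a unit or $q$ times a unit, and by \eqref{reduction} exactly $d-1$ are units. If $f$ is constant, it is a polynomial of degree $d-1$ divided by $1-q\psi(\tr_1f)u$. In both cases it equals $U(u)U'(qu)$, where $U\in\OO[u]$ has degree $d-1$ and $U'\in\OO[[u]]$.
\end{proof}

By Fourier inversion on $G$, the coefficients of $\Theta_D$ tend to $0$ in $W[G]$. We may therefore substitute $u=[\omega](1+T)$. Suppose that $\omega\ne1$ and that $\omega^{d_b}=1$ for exactly one $b$. We then say that $\omega$ \emph{belongs to} $P_b$. Let $Q_b$ be the largest power of $p$ dividing $d_b$. By \eqref{reduction} and the Weierstrass preparation theorem,
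\begin{equation}\label{weier}
\Theta_D([\omega](1+T))=(\text{unit})\cdot H_\omega(T)\quad\text{in }W[G][[T]]
\end{equation}
for a unique monic polynomial $H_\omega$ that reduces to $T^{Q_b}$. By uniqueness, this factorization commutes with local homomorphisms. In particular, if $f$ has polar divisor $D$, the zeroes of $L(u,af,\psi)$ that reduce to $\omega$ are the numbers $[\omega](1+T)$, where $T$ runs over the roots of $\chi_{af}H_\omega$.

Given $f_1,\dots,f_i\in V_D$ with $0\le i\le p-1$, define a local homomorphism of $W$-algebras
\[\kappa:W[G]\to\Fb[\eps_1,\dots,\eps_i]/(\eps_1^2,\dots,\eps_i^2),\qquad \gamma\mapsto\prod_{j=1}^i\bigl(1+\gamma(f_j)\eps_j\bigr).\]
For $t\in W[G]$, let $B_t(f_1,\dots,f_i)$ be the coefficient of $\eps_1\cdots\eps_i$ in $\kappa(t)$. For $I\subset\{1,\dots,i\}$ put $f_I=\sum_{j\in I}f_j$.

\begin{lem}\label{cube}
\begin{enumerate}
\item If $t$ lies in the maximal ideal of $W[G]$ and $i\ge1$, then for every $f\in V_D$,
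\[\sum_{I}(-1)^{i-|I|}\rho_i(\chi_{f+f_I}t)=B_t(f_1,\dots,f_i).\]
\item The series $\kappa\Theta_D$ is a polynomial of degree at most $d$.
\end{enumerate}
\end{lem}

\begin{proof}
For any $t=\sum t_\gamma\gamma\in W[G]$ we have
\[\sum_I(-1)^{i-|I|}\chi_{f+f_I}t=\sum_\gamma t_\gamma\zeta^{\gamma(f)}\prod_j\bigl(\zeta^{\gamma(f_j)}-1\bigr)\equiv\pi^i\sum_\gamma t_\gamma\prod_j\gamma(f_j)\pmod{\pi^{i+1}}.\]
This gives (1). Now let $t$ be the coefficient of $u^m$ in $\Theta_D$, with $m>d$. By Lemma \ref{coeff}, the left side is divisible by $p^2$, hence by $\pi^p$. So $B_t(f_1,\dots,f_i)=0$. The same argument applies to every subset of the $f_j$, and thus $\kappa(t)=0$.
\end{proof}

\section{The degrees of the poles}

Let $R_m$ be the number of reduced divisors of degree $m$. Then $R_m\le2q^m$ for all $m$, and $R_m=q^m(1-q^{-2})$ for $m\ge3$. We choose $D$ uniformly among the reduced divisors of degree $d$, and then $f$ uniformly among the $q^{d+1}$ elements of $V_D$. Since $|\mathcal F_d^{\ord}|\gg q^{2d}$ by \cite[Corollary 3.7]{BDFL}, the polar divisor of $f$ equals $D$ with probability $\gg1$. So an event of probability $o(1)$ for $(D,f)$ also has probability $o(1)$ in $\mathcal F_d^{\ord}$.

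From now on,
\[L=\log d,\qquad n=\lfloor\g^\delta\rfloor,\qquad s=n^2L^4.\]

\begin{defn}
A root $\omega\in\Fb$ of $\prod_b(1-u^{d_b})$ is \emph{good} if $[\F_p(\omega):\F_p]\ge s$. The divisor $D$ is \emph{typical} if
\begin{itemize}
\item[(a)] one of its points, which we label $P_0$, has degree $nL^2\le d_0\le nL^3$;
\item[(b)] every good $\omega$ is a root of only one of the factors $1-u^{d_b}$;
\item[(c)] at most $s^3d^{\delta/2}$ of the roots, counted with multiplicity, are not good.
\end{itemize}
\end{defn}

These notions depend only on the degrees $d_b$. No good $\omega$ belongs to $P_0$, because $d_0<s$. The next lemma uses standard arguments on multiplicative orders; compare \cite{KP}.

\begin{lem}\label{typical}
The divisor $D$ is typical with probability $1-o(1)$.
\end{lem}

\begin{proof}
Let $P\ne P'$ have degrees $m,m'\in[nL^2,nL^3]$. The probability that $P\in D$ lies between $(R_{d-m}-R_{d-2m})/R_d$ and $R_{d-m}/R_d$, so it is $q^{-m}+O(q^{-2m})$. The probability that $P,P'\in D$ is at most $q^{-m-m'}$. Hence the number of points of $D$ with degree in this range has mean $\log L+o(1)$ and variance at most $\log L+O(1)$. Chebyshev's inequality gives (a).

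For any $m,m'$, the probability that $D$ has a point of degree $m$ is $O(1/m)$. The probability that it has two distinct points of degrees $m,m'$ is $O(1/(mm'))$. So $r\le L^2$ with probability $1-o(1)$. Moreover, two of the $d_b$ have a common divisor greater than $L^3$ with probability $\ll\sum_{m>L^3}(L/m)^2=o(1)$. A good $\omega$ has order at least $s>L^3$, and (b) follows.

For (c), put $w=\exp(L^{2/3})$. Let $\mathcal M$ be the set of integers up to $d$ of the following kinds, where $\ell\ne\ell'$ denote primes greater than $w$:
\begin{itemize}
\item integers greater than $\exp(L^{3/4})$ with no prime factor above $w$;
\item the squares $\ell^2$;
\item the primes $\ell$ with $\ord_\ell(p)<\ell^{1/3}$;
\item the products $\ell\ell'$ with $\gcd(\ell-1,\ell'-1)>L^4$.
\end{itemize}
We bound the sum of the reciprocals of each kind. For the first, Rankin's trick with exponent $1/\log w$ gives $L^{O(1)}\exp(-L^{1/12})$. The second gives $O(1/w)$. The primes $\ell\le x$ of the third kind divide $\prod_{j\le x^{1/3}}(p^j-1)$, so there are $O(x^{2/3})$ of them and they give $O(w^{-1/3})$. The fourth gives $\ll\sum_{m>L^4}(L/m)^2\ll L^{-2}$. Therefore some $d_b$ has a divisor in $\mathcal M$ with probability $\ll L\sum_{m\in\mathcal M}1/m=o(1)$.

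Assume that this does not happen. Then $Q_b=d^{o(1)}$ for all $b$. A divisor $e$ of $d_b$ prime to $p$ has the form $e_0\ell_1\cdots\ell_j$, with $e_0\le\exp(L^{3/4})$, distinct primes $\ell_i>w$, and $j\le L^{1/3}$. The least common multiple of several integers is at least their product divided by the product of their pairwise greatest common divisors. Thus
\[\ord_e(p)\ge(e/e_0)^{1/3}L^{-2j^2}\ge e^{1/3}d^{-o(1)}.\]
A root that is not good therefore has order at most $s^3d^{o(1)}$. Each $d_b$ has $d^{o(1)}$ divisors, so there are at most $s^3d^{o(1)}$ such roots, counted with multiplicity.
\end{proof}

\section{The $p$-adic digits of the zeroes}\label{sec:digits}

Let $D$ be typical. For good $\omega$ put $N_\omega=-H_\omega(-1)$. As $H_\omega$ has odd degree, $N_\omega$ reduces to $1$, and $\chi_fN_\omega$ is the product of the numbers $1+T$ over the roots of $\chi_fH_\omega$.

\begin{defn}
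A \emph{test} is a pair $(t,i)$ of one of the following types:
\begin{itemize}
\item[(I)] $t=\sum_\omega m_\omega\Lg N_\omega$ and $1\le i\le p-1$;
\item[(II)] $t=\sum_\omega m_\omega H_\omega(0)$ and $i=1$;
\item[(III)] $t=H_\omega'(0)$ and $i=1$, where $\omega$ is good and $\deg H_\omega>1$.
\end{itemize}
The sums run over a non-empty set of at most $n$ good roots, and $m_\omega\in\{1,\dots,p-1\}$. In type (III) we put $m_\omega=1$. A function $f\in V_D$ \emph{fails} the test if $\rho_i(\chi_ft)\in\F_p$.
\end{defn}

Note that $t$ always lies in the maximal ideal of $W[G]$. The goal of this section is the following result.

\begin{prop}\label{pass}
With probability $1-o(1)$, the divisor $D$ is typical and $f$ fails no test.
\end{prop}

\subsection{Heuristics}
The digit $\rho_i(\chi_ft)$ lies in a field of degree at least $s$ over $\F_p$, so failure amounts to many equations over $\F_p$. After differencing, each equation leads to a rational function of a pole $\beta\in\F_{q^{d_b}}$, built from the points of $\PP^1$ of degree up to about $d_b$. Such a function may have as many zeroes as there are choices of $\beta$. Since there are many equations, we can combine them so that the points of degree close to $d_b$ drop out. The combined functions then vanish at an exponentially small proportion of the $\beta$.

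\subsection{The multilinear forms}
For a closed point $P$ of degree $m>1$ with a root $\beta$, let
\[V(P)=\Bigl\{\sum_{j=0}^{m-1}\frac{\alpha^{q^j}}{x-\beta^{q^j}}:\alpha\in\F_{q^m}\Bigr\}.\]

Fix typical degrees $d_0,\dots,d_r$ and the data defining a test, namely its type, $i$, and the $m_\omega$. Choose $b$ such that some $\omega$ occurring in the test belongs to $P_b$. Then $b\ne0$, and $P_b$ is the only point of $D$ of degree $d_b$. Fix all the other points of $D$. Conditionally on these choices, $P_b$ is uniform among the closed points of degree $d_b$.

\begin{lem}\label{key}
Choose $P_b$, then $f_1\in V(P_b)$ and $f_2,\dots,f_i\in V(P_0)$, uniformly and independently. The probability that $B_t(f_1,\dots,f_i)\in\F_p$ is $O(p^{-d_0/2})$.
\end{lem}

\begin{proof}
The functions $f_2,\dots,f_i$ are linearly dependent over $\F_p$ with probability $O(q^{-d_0})$. We fix independent ones, and abbreviate $B_t=B_t(f_1,\dots,f_i)$.

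\smallskip\noindent\emph{Step 1. The dependence on $f_1$.}
Let $\cA=\F_p[\eps_2,\dots,\eps_i]/(\eps_2^2,\dots,\eps_i^2)$. For a closed point $x\ne P_0$ put $\eta(x)=\prod_{j\ge2}(1+\eps_j\tr f_j(x))$, and let $\eta_b=\eta(P_b)$. There are at most $p^p$ possible values of $\eta_b$. By Lemma \ref{cube}(2) for the divisor $P_0$,
\[E(u)=\prod_{x\ne P_0}\bigl(1-\eta(x)u^{\deg x}\bigr)^{-1}\]
is a polynomial over $\cA$. Expanding the Euler product in $\eps_1$ gives
\begin{equation}\label{expand}
\kappa\Theta_{P_0+P_b}=E(u)(1-\eta_bu^{d_b})+\eps_1Y(u),\qquad Y(u)=E(u)(1-\eta_bu^{d_b})\sum_{m\ge1}a_mu^m,
\end{equation}
where
\[a_m=\sum_{\substack{x\ne P_0,P_b\\ \deg x\mid m}}\tr f_1(x)\,\eta(x)^{m/\deg x}.\]
By Lemma \ref{cube}(2) again, $Y$ lies in the space $\cY$ of polynomials over $\cA$ of degree at most $d_b+d_0$.

Let $f_1$ correspond to $\alpha\in\F_{q^{d_b}}$ and to a root $\beta$ of $P_b$. For $y\in\F_{q^m}$ outside $P_0$, put $\eta_m(y)=\prod_{j\ge2}(1+\eps_j\tr_mf_j(y))$. This depends only on $m$ and the closed point below $y$, and $f_1(\infty)=0$. Hence, for $m<d_b$ and every linear form $w:\cA\to\F_p$,
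\begin{equation}\label{am}
w(a_m)=\tr_1\Bigl(\sum_{y\in\F_{q^m}\setminus P_0}w(\eta_m(y))f_1(y)\Bigr)=\tr_{d_b}\Bigl(\alpha\sum_{y\in\F_{q^m}\setminus P_0}\frac{w(\eta_m(y))}{y-\beta}\Bigr).
\end{equation}

\smallskip\noindent\emph{Step 2. Modulo $\F_p$, the value $B_t$ is linear in $Y$.}
We have
\[\kappa\Theta_D=\kappa\Theta_{P_0+P_b}\prod_{c\ne0,b}(1-z_cu^{d_c}),\qquad z_c=\prod_{j\ge1}\bigl(1+\eps_j\tr f_j(P_c)\bigr).\]
Let $e_c$ be an inverse of $d_c/Q_c$ modulo $p$, and note that $z_c^p=1$. Suppose that a good $\omega$ belongs to $P_c$ with $c\ne b$. Then all factors except $1-z_cu^{d_c}$ are units at $\omega$, and so $\kappa H_\omega=(1+T)^{Q_c}-z_c^{-e_c}$. This polynomial is defined over $\F_p[\eps_1,\dots,\eps_i]$. The contribution of such an $\omega$ to $B_t$ therefore lies in $\F_p$.

Now suppose that $\omega$ belongs to $P_b$. Substitute $u=\omega(1+T)$ and put $h=(1+T)^{Q_b}-\eta_b^{-e_b}$. Then $E(u)(1-\eta_bu^{d_b})=U_\omega h$ for a unit $U_\omega\in(\cA\otimes\Fb)[[T]]$. Comparing \eqref{weier} with \eqref{expand}, we find
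\[\kappa H_\omega=h+\eps_1h_\omega,\qquad h_\omega\equiv Y/U_\omega\pmod h,\qquad\deg h_\omega<Q_b.\]
Let $\Lambda_\omega(Y)$ be the coefficient of $\eps_2\cdots\eps_i$ in
\[h_\omega(-1)/h(-1),\qquad h_\omega(0),\qquad\text{or}\qquad h_\omega'(0),\]
according as the test has type (I), (II) or (III). Then
\begin{equation}\label{BLambda}
B_t\in\Lambda(Y)+\F_p,\qquad\text{where }\ \Lambda=\sum_{\omega\text{ belongs to }P_b}m_\omega\Lambda_\omega.
\end{equation}
For type (I) we have used that $\Lg$ takes products to sums in the target of $\kappa$, whose maximal ideal has vanishing $p$th power. The map $\Lambda:\cY\to\Fb$ is $\F_p$-linear, and it depends on $P_b$ only through $\eta_b$.

\smallskip\noindent\emph{Step 3. The image of $\Lambda$ is large.}
The map $\Lambda$ factors through the quotient $S=\cA[u]/(1-\eta_bu^{d_b})$ of $\cY$. The algebra $S\otimes\Fb$ is a product of local algebras indexed by the distinct roots of $u^{d_b}-1$, and $\Lambda_\omega$ is a non-zero $\Fb$-linear form on the factor indexed by $\omega$. For $j\ge0$, extend the map $Y\mapsto\Lambda(Y)^{p^j}$ linearly from $S$ to $S\otimes\Fb$. The resulting form is supported on exactly the factors indexed by the $\omega^{p^j}$, with $\omega$ occurring in $\Lambda$.

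Each of these forms is supported on at most $n$ factors, and together they meet at least $s$ factors. So they span a space of dimension at least $s/n$. They all vanish on the kernel of $\Lambda$ in $S$, and therefore
\[\dim_{\F_p}\Lambda(\cY)\ge s/n\ge Ld_0.\]

Let $\cY'\subset\cY$ be spanned by the $\cA u^m$ with $m\le d_0$ or $m\ge d_b-d_0$. Its dimension is at most $2^p(3d_0+2)$. For each possible value of $\eta_b$ we can therefore choose a space $\Phi$ of $\F_p$-linear maps $\Fb\to\F_p$, of dimension $\lfloor d_0/2\rfloor$, with two properties: every $\varphi\in\Phi$ vanishes on $\Lambda(\cY')+\F_p$, and no non-zero $\varphi\in\Phi$ vanishes on $\Lambda(\cY)$. We make these choices before selecting $P_b$.

\smallskip\noindent\emph{Step 4. Counting the exceptional poles.}
Fix a value of $\eta_b$ and a non-zero $\varphi\in\Phi$. Let $M$ be the largest integer for which $\varphi\Lambda$ is non-zero on $\cA u^M\subset\cY$. Then $d_0<M<d_b-d_0$. By \eqref{expand} and \eqref{BLambda},
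\[\varphi(B_t)=\sum_{m\le M}w_m(a_m)\]
for certain linear forms $w_m:\cA\to\F_p$ determined by $\varphi\Lambda$ and $E$. Moreover $w_M\ne0$, because $E(0)=1$. By \eqref{am},
\begin{equation}\label{Rphi}
\varphi(B_t)=\tr_{d_b}\bigl(\alpha R_\varphi(\beta)\bigr),\qquad R_\varphi(X)=\sum_{m\le M}\ \sum_{y\in\F_{q^m}\setminus P_0}\frac{w_m(\eta_m(y))}{y-X}.
\end{equation}

We claim that $R_\varphi\ne0$. The elements $\prod_{j\ge2}(1+\tau_j\eps_j)$ with $\tau_j\in\F_p$ span $\cA$, so $w_M$ is non-zero on one of them. Every non-trivial $\F_p$-combination of $f_2,\dots,f_i$ has polar divisor $P_0$. By orthogonality and the Weil bound, the number of $y\in\F_{q^M}$ with $\tr_Mf_j(y)=\tau_j$ for all $j\ge2$ is $p^{1-i}q^M+O(d_0q^{M/2})$. Since $M>d_0$ and $d_0$ is large, one such $y$ has degree exactly $M$. The residue of $R_\varphi$ at this $y$ is $-w_M(\eta_M(y))\ne0$, which proves the claim.

The function $R_\varphi$ has degree at most $\sum_{m\le M}q^m\le q^{d_b-d_0}$, while at least $q^{d_b}/2$ elements $\beta$ have degree $d_b$. So the probability that $R_\varphi(\beta)=0$ for some value of $\eta_b$ and some $\varphi\ne0$ is at most
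\[2p^p\,p^{d_0/2}q^{-d_0}\ll p^{-d_0/2}.\]
For every other $\beta$, \eqref{Rphi} shows that the linear map $\alpha\mapsto(\varphi\mapsto\varphi(B_t))$ is onto the dual of $\Phi$. If $B_t\in\F_p$, then $\alpha$ lies in its kernel. This has probability $p^{-\lfloor d_0/2\rfloor}$.
\end{proof}

\subsection{The number of covers that fail a test}

\begin{proof}[Proof of Proposition \ref{pass}]
Let $X$ be a subset of density $\mu$ in $V_D$, and let $V_1,\dots,V_i$ be subspaces. For uniform $f\in V_D$ and $f_j\in V_j$, the probability that all the $f+f_I$ lie in $X$ is at least $\mu^{2^i}$. For $i=1$ this is Cauchy--Schwarz over the cosets of $V_1$. The general case follows by convexity and induction, applied to the sets $X\cap(X-f_1)$.

Fix typical degrees and a test, and let $X$ be the set of $f\in V_D$ that fail it. Take $V_1=V(P_b)$ and $V_2=\dots=V_i=V(P_0)$. If all the $f+f_I$ lie in $X$, then $B_t(f_1,\dots,f_i)\in\F_p$ by Lemma \ref{cube}(1). By Lemma \ref{key}, the average of $\mu^{2^i}$ over $D$ is $O(p^{-d_0/2})$. By convexity, the test is failed with probability $O(p^{-d_0/2^p})$.

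For given degrees there are at most $3p(pd)^n=\exp(O(nL))$ tests, whereas $d_0\ge nL^2$. The proposition follows by summing over the tests and applying Lemma \ref{typical}.
\end{proof}

\section{Multiplicative relations}\label{sec:relations}

In this section $f$ has a typical polar divisor $D$ and fails no test. For good $\omega$ and $a\in\F_p^*$, we call the set of roots of
\[h_{\omega,a}=\chi_{af}H_\omega\in\OO[T]\]
the \emph{cluster} $(\omega,a)$. Put $c_0(\omega)=\rho_1(\chi_fH_\omega(0))$. When $\deg H_\omega>1$, put also $c_1(\omega)=\rho_1(\chi_fH'_\omega(0))$. Both are non-zero by the tests of types (II) and (III), and
\begin{equation}\label{c0c1}
h_{\omega,a}(0)\equiv a\,c_0(\omega)\pi,\qquad h'_{\omega,a}(0)\equiv a\,c_1(\omega)\pi\pmod{\pi^2}.
\end{equation}
In particular $h_{\omega,a}$ is an Eisenstein polynomial, so $\Gamma=\Gal(\overline{\mathbb K}/\mathbb K)$ acts transitively on each cluster. We write $y\approx z$ when $v(y/z-1)>0$.

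\subsection{The Galois action on a cluster}

\begin{lem}\label{twotrans}
Let $h=h_{\omega,a}$ have degree $Q>1$, and let $T\ne T^*$ be roots of $h$. Then
\[h'(T)\approx h'(0)\qquad\text{and}\qquad v(T-T^*)=\frac1{Q-1}.\]
The group $\Gamma$ acts doubly transitively on the cluster.
\end{lem}

\begin{proof}
We have $v(h'(0))=1$, and every other term of $h'(T)$ has larger valuation. This proves the first assertion. Since $Q$ is a power of $p$, the non-leading coefficients of the monic polynomial $h(T+X)/X$ are divisible by $\pi$. Its constant term $h'(T)$ has valuation $1$, so all its roots have valuation $1/(Q-1)$. The value group of $\mathbb K(T)$ is $\frac1Q\Z$. The polynomial is therefore irreducible over $\mathbb K(T)$, which gives double transitivity.
\end{proof}

For a cluster $\cC$ with more than one element we thus have $\Q^{\cC}=\Q\oplus\mathrm{St}_{\cC}$, where $\mathrm{St}_{\cC}$ is a non-trivial absolutely irreducible representation of $\Gamma$.

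\begin{lem}\label{samesets}
If $\mathrm{St}_{\cC}\cong\mathrm{St}_{\cC'}$, then $\cC$ and $\cC'$ are isomorphic $\Gamma$-sets.
\end{lem}

\begin{proof}
The two actions have the same kernel. The quotient is solvable, as is the Galois group of every finite Galois extension of $\mathbb K$, and it acts faithfully and primitively on both sets. A solvable primitive group has a unique minimal normal subgroup. The point stabilizers are complements of this subgroup, and all its complements are conjugate \cite[Satz II.3.2]{Hup}. So the point stabilizers of the two actions are conjugate.
\end{proof}

\subsection{Independence of the good zeroes}

\begin{prop}\label{indep}
Let $\Omega$ be a set of at most $n$ good roots, and let $\mathcal Z$ be the disjoint union of the clusters $(\omega,a)$ with $\omega\in\Omega$ and $a\in\F_p^*$. Then the numbers $1+T$, for $T\in\mathcal Z$, are multiplicatively independent.
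\end{prop}

\begin{proof}
The kernel of the map $\Q^{\mathcal Z}\to\overline{\mathbb K}^*\otimes\Q$ defined by these numbers is stable under $\Gamma$. Suppose that it is non-zero. Then it contains an irreducible subrepresentation, which is either trivial or isomorphic to some $\mathrm{St}_{\cC}$.

\smallskip\noindent\emph{The trivial representation.}
In this case there are integers $m_{\omega,a}$, not all zero, such that
\[\prod_{\omega,a}\sigma_a(\chi_fN_\omega)^{m_{\omega,a}}=1.\]
The group $1+\pi\OO$ is a $\Z_p[\F_p^*]$-module with torsion subgroup $\mu_p$. Choose $1\le i\le p-1$ such that the numbers $m_\omega=\sum_am_{\omega,a}[a]^i\in\Z_p$ are not all zero. Applying the idempotent $\mathbf e_i=(p-1)^{-1}\sum_a[a]^{-i}\sigma_a$, we get
\[\mathbf e_i\Bigl(\prod_\omega(\chi_fN_\omega)^{m_\omega}\Bigr)\in\mu_p.\]
This remains true after dividing the $m_\omega$ by a common power of $p$, because $(1+\pi\OO)/\mu_p$ is torsion-free. We may thus assume that some $m_\omega$ is a unit.

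The map $\rho_i\circ\Lg:1+\pi\OO\to\Fb$ is a $\Z_p$-linear homomorphism, and it is unchanged by composition with $\mathbf e_i$. It sends $\mu_p\subset\Z_p[\varpi]$ into $\F_p$. Hence
\[\sum_\omega m_\omega\,\rho_i(\chi_f\Lg N_\omega)\in\F_p.\]
This sum depends only on the $m_\omega$ modulo $p$. So $f$ fails a test of type (I), a contradiction.

\smallskip\noindent\emph{The representation $\mathrm{St}_{\cC}$.}
Let $\cC=(\omega,a)$ have size $Q>1$. Let $\cC_j=(\omega_j,a_j)$ run over the clusters in $\mathcal Z$ with $\mathrm{St}_{\cC_j}\cong\mathrm{St}_{\cC}$. By Lemma \ref{samesets} there are equivariant bijections $\cC\to\cC_j$. A root $T\in\cC$ and its image in $\cC_j$ are uniformizers of the same field, whose ring of integers is $\OO[T]$. So the bijection is given by a polynomial $G_j\in\OO[X]$, where $G_j(0)\in\pi\OO$ and $G_j'(0)$ has non-zero reduction $g_j\in\Fb$. For distinct $T,T^*\in\cC$ we have
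\[G_j(T)\approx[g_j]T,\qquad G_j(T)-G_j(T^*)\approx[g_j](T-T^*).\]
Take the product of the first relation over all $T$, and of the second over all $T^*\ne T$. By Lemma \ref{twotrans} and \eqref{c0c1}, this gives
\begin{equation}\label{compare}
a_jc_0(\omega_j)=g_j^{Q}\,a\,c_0(\omega),\qquad a_jc_1(\omega_j)=g_j^{Q-1}\,a\,c_1(\omega).
\end{equation}
Dividing one equation by the other shows that $\omega_j$ determines $g_j$. It then also determines $a_j$. So the $\omega_j$ are distinct.

By Schur's lemma, our subrepresentation consists of the vectors $(m_j\mathbf v)_j$ with $\mathbf v\in\mathrm{St}_{\cC}$, for some integers $m_j$ with greatest common divisor $1$. Taking for $\mathbf v$ the difference of the basis vectors at $T$ and $T^*$, we see that
\[\xi=\prod_j\left(\frac{1+G_j(T)}{1+G_j(T^*)}\right)^{m_j}\]
is a root of unity. Up to terms of higher valuation than $T-T^*$, we have $\xi-1=(T-T^*)\sum_jm_j[g_j]$. If $\sum_jm_jg_j\ne0$, it follows that $v(\xi-1)=1/(Q-1)$. This is impossible: for a root of unity $\xi\ne1$, the valuation $v(\xi-1)$ is either $0$ or the reciprocal of a power of $p$, and $Q-1$ is even.

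Hence $\sum_jm_jg_j=0$. Raising this to the power $Q$ and using \eqref{compare}, we obtain
\[\sum_jm_ja_j\,c_0(\omega_j)=0.\]
The $\omega_j$ are distinct and some $m_j$ is prime to $p$. So $f$ fails a test of type (II), again a contradiction.
\end{proof}

\subsection{The decomposition of the Jacobian}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{pass}, the assumptions of this section hold for a proportion $1-o(1)$ of $f\in\mathcal F_d^{\ord}$. The zeroes of $P_{C_f}$ form $\g$ complex conjugate pairs $\{u,1/(qu)\}$, and each pair contains exactly one $p$-adic unit. Call a pair \emph{good} if this unit reduces to a good $\omega$, and \emph{bad} otherwise. By \eqref{reduction}, there are at most $(p-1)s^3d^{\delta/2}$ bad pairs, counted with multiplicity. By Proposition \ref{indep}, every good pair has multiplicity one.

Call an irreducible factor of $P_{C_f}$ over $\Q$ \emph{exceptional} if a proportion at least $1/n$ of its pairs are bad. Every repeated factor is exceptional. By Poincar\'e reducibility there is an isogeny $\Jac(C_f)\sim A\times B$ over $\F_q$, where $B$ accounts for the exceptional factors and $A$ for the others. For large $d$,
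\[\dim B\le n(p-1)s^3d^{\delta/2}=(p-1)n^7L^{12}d^{\delta/2}\le\g^{8\delta}.\]

Suppose that $1$ and at most $n$ angles of $A$ are linearly dependent. Then
\[\prod_j(qu_j^2)^{m_j}=1,\]
where the $m_j$ are non-zero integers and the $u_j$ are at most $n$ zeroes from distinct pairs of $A$. Apply a uniformly random element of the Galois group of $P_{C_f}$ over $\Q$. Each $u_j$ is sent to a bad pair with probability less than $1/n$. So some element sends all of them to good pairs, and we may assume that the pairs are good.

Replacing $u_j$ by $1/(qu_j)$ only changes the sign of $m_j$, so we may also assume that the $u_j$ are units. Taking valuations gives $\sum_jm_j=0$, and therefore $\prod_ju_j^{2m_j}=1$. Each $u_j$ is a root of unity times $1+T_j$, where the $T_j$ are distinct members of the clusters above at most $n$ good roots. This contradicts Proposition \ref{indep}.
\end{proof}

\section{The distribution of points and zeroes}

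\begin{proof}[Proof of Theorem \ref{stats}]
Apply Theorem \ref{main} with $\delta=1/20$, so that $\dim B\le\g^{2/5}$. Number the angles so that $\theta_1,\dots,\theta_{\g'}$ belong to $A$. Then $\g'\sim\g$.

By the Kronecker--Weyl theorem, the points $(k\theta_1,\dots,k\theta_\g)$ equidistribute in a closed subgroup of $(\R/\Z)^\g$. Let $(X_1,\dots,X_\g)$ be a Haar random element of this subgroup. The quantities averaged in (1) and (2) are continuous functions of $(k\theta_j)_j$. Thus the limits over $K$ exist, and they equal the corresponding expectations. By Theorem \ref{main}, any $n$ of $X_1,\dots,X_{\g'}$ are independent and uniform on $\R/\Z$, where $n\to\infty$ with $d$.

For (1), we have
\[\frac{N_k(C_f)-q^k-1}{\sqrt{2\g q^k}}=-\sqrt{\frac2\g}\,\sum_{j=1}^\g\cos(2\pi k\theta_j).\]
The terms with $j>\g'$ contribute $O(\g^{-1/10})$. The first $n$ moments of $\sqrt{2/\g}\sum_{j\le\g'}\cos(2\pi X_j)$ are the same as for fully independent uniform variables. Each fixed moment therefore tends to that of the standard Gaussian, uniformly in $f$. Statement (1) follows by the method of moments.

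For (2), omitting the angles of $B$ changes $Z_k(C_f;x,\lambda)$ only for $x$ in a set of measure $O(\lambda\g^{-3/5})$. Outside a set of $x$ of measure $O(\lambda/\g)$, the interval $\mathcal I=[x,x+\lambda/(2\g)]$ is disjoint from $-\mathcal I$. For such $x$ we must count the indices $j\le\g'$ with $X_j\in\mathcal I\cup-\mathcal I$. Each of these events has probability $\lambda/\g$, and any $n$ of them are independent. For fixed $m$ and large $d$, the $m$th factorial moment of the count is therefore
\[\g'(\g'-1)\cdots(\g'-m+1)\,(\lambda/\g)^m=\lambda^m+o(1),\]
uniformly in $x$ and $f$. The limits are the factorial moments of the Poisson distribution with mean $\lambda$, which they determine. Integrating over $x$ gives (2).
\end{proof}

\end{document}
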